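\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\E{\mathcal{E}}
\def\T{\mathcal{T}}
\def\X{\mathcal{X}}
\def\I{\mathrm{i}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\baselineskip=15pt
\centerline{\LARGE\textbf{Whitham type hierarchies}}
\vskip0.4cm
\centerline{\LARGE\textbf{and the Kodaira--Spencer map}}

\vskip1cm \hfill
\begin{minipage}{13.5cm}
{\bf Abstract}
\bigskip

We show by one short argument, valid in every genus, that integrals of hypergeometric type
are potentials of a Whitham type hierarchy, and we count its times and equations. The
Riemann--Roch theorem and the Kodaira--Spencer isomorphism take the place of theta-function
identities. The integrands proposed by Odesskii in positive genus need a correction, which
is also given.
\end{minipage}

\tableofcontents

\section{Introduction}

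This paper is about quasi-linear systems
\begin{equation}\label{ql}
\sum_{l=1}^m\Big(a_{rl}(v)\frac{\partial v_l}{\partial t_i}
+b_{rl}(v)\frac{\partial v_l}{\partial t_j}
+c_{rl}(v)\frac{\partial v_l}{\partial t_k}\Big)=0,\qquad r=1,2,\dots
\end{equation}
for unknowns $v=(v_1,\dots,v_m)$ which arise as compatibility conditions of equations
\begin{equation}\label{wh}
\frac{\partial\Psi}{\partial t_i}=P_i(z,v),\qquad i=1,\dots,N,
\end{equation}
with a parameter $z$. Arbitrary functions $P_i$ lead to a heavily overdetermined system
(\ref{ql}). The problem is to find functions for which it has as many equations as unknowns.

In the paper \cite{kr} Krichever took Abelian integrals for the $P_i$ and obtained the
universal Whitham hierarchy. In the papers \cite{od0,os1,os2} Odesskii and Sokolov found
deformations of this hierarchy in genus zero and one, expressed through hypergeometric
functions. In the paper \cite{od} Odesskii wrote these $P_i$ as contour integrals and proposed
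an analogue for all genera. The main result of \cite{od} (Propositions 1--3) says that on a
surface of genus $g$ with $n$ punctures, for generic exponents, the integrals define a
hierarchy with $3g-3+n$ fields and $2g-2+n$ times, and that each system (\ref{ql}) has
$3g-3+n$ independent equations. The method is to differentiate the integrals explicitly, with
the help of the heat equation and a theta identity for $g=1$ and of the Fay identity for
$g>1$. This leads to an upper bound for the number of equations. The lower bound is not
discussed there, nor are the derivatives with respect to the moduli when $g>1$. The later
papers \cite{od2,od3} develop variational formulas in all genera and apply them to the
universal Whitham hierarchy. We know of no other proof for $g>1$.

We prove the result for all $g$ at once, without a formula for any derivative of $P_i$. The
monodromy of the integrals does not depend on $v$, so the compatibility conditions take values
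in a space of sections of dimension $3g-3+n$. A tangent vector to the moduli space which these
conditions do not detect has zero Kodaira--Spencer class, so the whole space is filled. The
argument works for every basis of potentials, and the genericity assumption becomes explicit:
no exponent is a nonnegative integer.

One qualification is necessary. In genus zero, and in genus one with the parameter $b=0$, we
prove the statements of \cite{od} as printed. {\it In genus one with $b\ne0$ and in genus $g>1$
the printed statements are false}, because the printed integrands do not have constant
monodromy; see Remarks 1 and 2. In these cases we correct the integrand and prove the
statement with the same numbers of fields, times and equations.

Several ingredients are borrowed. Keeping the monodromy fixed while the curve varies is the
principle of \cite{kr}. Integrals of a kernel with a pole on the diagonal are the potentials
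of \cite{od,od3}, and the description of the tangent space to moduli by vector fields enters
this subject in \cite{od2,od3}. Lemma 2 below is a form of the classical base-point-free pencil
trick, and Lemma 3 is a Schiffer variation. Similar deformation arguments are used for the
monodromy of projective and flat structures \cite{hub,vee}. For cycles with multi-valued
coefficients see \cite{ak}, and \cite{mw,prr} in positive genus.

The paper is arranged as follows. Section 2 fixes the form of the compatibility conditions.
In Section 3 we define potentials by a Cauchy kernel, state the main result and count the
times. In Section 4 we count the equations. In Sections 5, 6 and 7 we write down the kernel
for $g=0$, $g=1$ and $g>1$ and compare it with \cite{od}.

\section{Whitham type hierarchies}

As in \cite{od}, the $v_l$ in (\ref{wh}) are called fields, the $t_i$ times and the $P_i$
potentials. For a tangent vector $\xi=\sum\xi_l\,\partial/\partial v_l$ define the bracket
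$$\{P,Q\}_\xi=(P_z\,\xi Q-Q_z\,\xi P)\,dz .$$
This 1-form is unchanged if $z$ is replaced by another parameter $\tilde z(z,v)$. Regard $z$
and $v$ as functions of the times, equate the mixed derivatives of $\Psi$ and eliminate the
derivatives of $z$. The result is
\begin{equation}\label{comp}
\{P_i,P_j\}_{\partial v/\partial t_k}+\{P_j,P_k\}_{\partial v/\partial t_i}
+\{P_k,P_i\}_{\partial v/\partial t_j}=0 .
\end{equation}
The Whitham type hierarchy is the set of conditions (\ref{comp}), imposed identically in $z$
for all pairwise distinct $i,j,k$. The number of independent equations for a given triple is
the dimension of the span of its brackets, at a generic point $v$. Potentials are counted
modulo constants.

\section{Potentials defined by a Cauchy kernel}

Let $\E$ be a compact Riemann surface of genus $g$ with canonical bundle $K$ and distinct
marked points $u_1,\dots,u_n$, $n\ge1$. Put
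$$U=u_1+\dots+u_n,\qquad N=2g-2+n,\qquad m=3g-3+n,$$
and assume $N>0$. The fields $v_1,\dots,v_m$ are coordinates on a small ball $\T$ in the
Teichm\"uller space of $(\E,u_1,\dots,u_n)$. Let $\X\to\T$ be the universal family. We write
$z$ for a local holomorphic function on $\X$ which is a coordinate on the fibres, and $d$ for
the differential along the fibres. Near $u_i$ we always choose $z$ so that $u_i=\{z=0\}$.

Fix complex exponents
\begin{equation}\label{exp}
s_1,\dots,s_n\notin\{0,1,2,\dots\},\qquad s_1+\dots+s_n=1-g,
\end{equation}
and a character $\chi$ of $\pi_1(\E\setminus U)$ equal to $e^{2\pi\I s_i}$ on a loop around
$u_i$. Neither depends on $v$. Let $L$ be the line bundle whose sections are multi-valued
functions with multipliers $\chi$ which near $u_i$ are $z^{s_i}$ times a holomorphic function.
Outside $U$ its transition functions are constant, so there we can differentiate sections and
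speak of constant sections. Let $M=K\otimes L(U)$; near $u_i$ it is generated by
$z^{s_i-1}dz$. The residue theorem for $df/f$, where $f$ is a meromorphic section of $L$, gives
$\deg L=-\sum s_i=g-1$. Hence $\deg(L\otimes M)=4g-4+n>2g-2$, and by Riemann--Roch
\begin{equation}\label{rr}
\dim H^0(\E,L\otimes M)=m .
\end{equation}

A {\it Cauchy kernel} is an expression $\lambda(z,t)$ which is a section of $L$ in $z$ and of
$K\otimes L^{-1}$ in $t$, and is holomorphic in $z,t,v$ except for a simple pole on the
diagonal with principal part $dt/(z-t)$. For $z,t$ near $u_i$ this means that
\begin{equation}\label{loc}
\lambda(z,t)=\Big(\frac zt\Big)^{s_i}\Big(\frac1{z-t}+h(z,t,v)\Big)dt
\end{equation}
with $h$ holomorphic. Suppose that such a kernel is given. Then
\begin{equation}\label{van}
H^0(\E,L)=0,
\end{equation}
because for a holomorphic section $f$ the 1-form $\lambda(z,t)f(t)$ in $t$ has at most one
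pole, and its residue $-f(z)$ must vanish.

The potentials are the integrals
\begin{equation}\label{pot}
P_\gamma(z,v)=\int_\gamma\lambda(z,t).
\end{equation}
Here a cycle $\gamma$ is a linear combination of paths in $\E\setminus U$ avoiding $z$. Each
path carries a branch of the integrand, that is, a nonzero constant section of $L$ by which
$\lambda$ is multiplied. The ends of the paths either cancel, with branches taken into account,
or lie in $U$. The cycle is moved continuously with $z$ and $v$. Near $u_i$ the integrand has a
unique primitive of the form $t^{1-s_i}\cdot(\text{holomorphic})$, since $s_i\ne1,2,\dots$, and
we give this primitive the value $0$ at $u_i$. For a convergent integral this is the usual
definition.

\medskip
{\bf Proposition 1.} The functions (\ref{pot}) span a space of dimension $N+1$ which contains
the constants. Let $P_1,\dots,P_N$ be any basis of this space modulo constants. Then outside a
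proper analytic subset of $\T$, for all pairwise distinct $i,j,k$, the condition (\ref{comp})
is equivalent to a system
\begin{equation}\label{sys}
\frac{\partial v_r}{\partial t_k}+\sum_{l=1}^m\Big(a_{rl}(v)\frac{\partial v_l}{\partial t_i}
+b_{rl}(v)\frac{\partial v_l}{\partial t_j}\Big)=0,\qquad r=1,\dots,m,
\end{equation}
with holomorphic coefficients. Thus the hierarchy has $3g-3+n$ fields and $2g-2+n$ times, and
each triple of times gives exactly $3g-3+n$ linearly independent equations.
\medskip

Cut $\E$ into one polygon along arcs which meet only at their ends and whose set of ends is
$U$. By Euler's formula there are $N+1$ arcs $\gamma_0,\dots,\gamma_N$. Choose a branch on each.
We take $z$ inside the polygon and trivialize $L$ there by a constant section.

\medskip
{\bf Lemma 1.} (a) The functions $P_{\gamma_0},\dots,P_{\gamma_N}$ form a basis of the space
of potentials, and this space contains the constants. A potential with $dP=0$ on one fibre is
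a constant.

(b) For every potential $P$, the form $dP$ extends to a holomorphic section of $M$. In every
local coordinate $z$, the derivatives $\partial P/\partial v_l$ extend to local holomorphic
sections of $L$. This includes the points of the cuts and of $U$.

{\bf Proof.} (a) Push a cycle away from $z$ onto the boundary of the polygon. By our choice
of primitives, a path passing near $u_i$ may be replaced by two paths ending at $u_i$. So the
cycle becomes a combination of the $\gamma_j$, with the same integral. A small circle around
$z$ gives a nonzero constant.

The integral $P_{\gamma_j}$ is a holomorphic section of $L$ outside $\gamma_j$. By the residue
theorem its jump across $\gamma_j$ is $\pm2\pi\I$ times the constant section carried by
$\gamma_j$. If $\sum c_jP_{\gamma_j}$ vanishes on one fibre, then all its jumps vanish, so all
$c_j=0$. This proves independence. Applied to $P$ minus a constant, it also proves the last
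assertion.

(b) The jumps are constant in $z$ and $v$, so the derivatives have none. It remains to look at
$u_i$; put $s=s_i$. We may assume that near $u_i$ each cut is a segment $[0,\epsilon]$ with
$\epsilon\in\C$ independent of $v$. By (\ref{loc}), $P$ is then a holomorphic section of $L$
plus a combination, with constant coefficients, of functions
$$G=\int_0^\epsilon\Big(\frac zt\Big)^s\frac{dt}{z-t}.$$
These do not depend on $v$. Moreover $G$ is invariant under simultaneous scaling of $z$ and
$\epsilon$, so $zG_z=-\epsilon G_\epsilon=(z/\epsilon)^s\,\epsilon/(\epsilon-z)$. Hence $dG$ is a
holomorphic section of $M$ near $u_i$. $\Box$

\section{The number of equations}

By Lemma 1(b), every bracket $\{P,Q\}_\xi$ of two potentials lies in $H^0(\E,L\otimes M)$. In
view of (\ref{rr}) there are at most $m$ equations. We now show that the brackets of a single
pair already fill this space.

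Fix $v\in\T$. A {\it lift} of $\xi\in T_v\T$ is a smooth vector field on $\X$, defined along
the fibre $\E$, of the local form
$$\hat\xi=\xi+w\,\partial_z ,$$
where $w$ is smooth and $w/z$ is smooth near each $u_i$. Lifts exist by a partition of unity,
and two lifts of $\xi$ differ by a smooth section of
$$K^{-1}(-U)=L\otimes M^{-1}.$$
The expression $\bar\partial\hat\xi=\bar\partial w\,\partial_z$ is a global $(0,1)$-form with
values in this bundle. We use the classical theorem that the Kodaira--Spencer map
$$T_v\T\to H^1(\E,K^{-1}(-U)),\qquad \xi\mapsto[\bar\partial\hat\xi],$$
is an isomorphism \cite[Chapters XI and XV]{acg}. Its surjectivity, together with the freedom
in the choice of a lift, shows that every smooth $(0,1)$-form with values in $K^{-1}(-U)$
equals $\bar\partial\hat\xi$ for some $\xi$ and some lift.

By Lemma 1(b), for each potential $P$ the derivative $\hat\xi P=\xi P+wP_z$ is a smooth section
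of $L$ on the whole of $\E$, and
\begin{equation}\label{key}
\bar\partial(\hat\xi P)=\bar\partial\hat\xi\cdot dP .
\end{equation}
Below, the zeros of $dP$ are its zeros as a section of $M$.

\medskip
{\bf Lemma 2.} If $dP$ and $dQ$ have no common zero on $\E$, then $\xi\mapsto\{P,Q\}_\xi$ is an
isomorphism of $T_v\T$ onto $H^0(\E,L\otimes M)$.

{\bf Proof.} For any lift we have $\{P,Q\}_\xi=dP\cdot\hat\xi Q-dQ\cdot\hat\xi P$. If this
vanishes, then $\hat\xi P/dP$ and $\hat\xi Q/dQ$ agree where both are defined. Together they
give a smooth section $y$ of $K^{-1}(-U)$ on the whole of $\E$. By (\ref{key}),
$\bar\partial y=\bar\partial\hat\xi$. So the Kodaira--Spencer class of $\xi$ is zero, and
$\xi=0$. Both spaces have dimension $m$. $\Box$

\medskip
{\bf Lemma 3.} Let $P,Q$ be potentials, linearly independent modulo constants. Then $dP$ and
$dQ$ have no common zero for $v$ outside a proper analytic subset of $\T$.

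{\bf Proof.} By Lemma 1(a), $dP$ and $dQ$ are linearly independent on each fibre. Their common
zeros form an analytic subset of $\X$ which is finite over $\T$, so its image is analytic.
Suppose that the image is all of $\T$. Over a smaller ball there is then a common zero $p$
depending holomorphically on $v$, which either is one of the $u_i$ or avoids $U$. Choose $z$
with $p=\{z=0\}$. Put $s=s_i$ in the first case and $s=1$ in the second. For every nontrivial
combination $R$ of $P$ and $Q$, the function $R_z/z^s$ is holomorphic in $z$ and $v$ near $p$.
Now fix $v$. In the first case take $R=P$. In the second case choose $R$ so that $R_z=O(z^2)$
on this fibre.

Let $f$ be a smooth section of $L$ which equals $z^s$ near $p$ and vanishes near the other
zeros of $dR$. Then $\bar\partial f/dR$ is a smooth $(0,1)$-form with values in $K^{-1}(-U)$,
so it equals some $\bar\partial\hat\xi$. By (\ref{key}) the section $\hat\xi R-f$ is
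holomorphic, and by (\ref{van}) it is zero. Near $p$ the coefficient $w$ of $\hat\xi$ is
holomorphic, and $w=O(z)$ in the first case. So in both cases $wR_z$ is $z^{s+1}$ times a
holomorphic function. Therefore
$$sz^{s-1}=\partial_z(\hat\xi R)=\xi R_z+\partial_z(wR_z)=z^s\cdot(\text{holomorphic}),$$
which is impossible because $s\ne0$. $\Box$

\medskip
{\bf Proof of Proposition 1.} The first assertion is Lemma 1(a). Remove from $\T$ the subsets
given by Lemma 3 for all pairs $P_i,P_j$. By Lemma 2 the brackets
$\{P_i,P_j\}_{\partial/\partial v_r}$, $r=1,\dots,m$, then form a basis of
$H^0(\E,L\otimes M)$, holomorphic in $v$. All three terms of (\ref{comp}) lie in this space.
The coordinates of (\ref{comp}) in this basis are the equations (\ref{sys}). They are
independent because each is solved for its own derivative $\partial v_r/\partial t_k$. $\Box$

\section{Genus zero case}

We follow the numbering of \cite{od} and take the $n+3$ marked points
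$u_1,\dots,u_n,0,1,\infty$. Let
\begin{equation}\label{g0}
\lambda(z,t)=\frac{\Phi(z)}{\Phi(t)}\,\frac{dt}{z-t},\qquad
\Phi(z)=z^{s_{n+1}}(z-1)^{s_{n+2}}\prod_{i=1}^n(z-u_i)^{s_i},
\end{equation}
and put $s_{n+3}=1-s_1-\dots-s_{n+2}$.

\medskip
{\bf Proposition 2.} If no $s_i$ is a nonnegative integer, then the integrals of (\ref{g0})
define a hierarchy with $n$ fields, $n+1$ times and $n$ independent equations for each triple
of times.

{\bf Proof.} The multipliers of $\Phi$ are constant. For $z=1/x$, $t=1/y$ we have
$\frac{dt}{z-t}=\frac xy\,\frac{dy}{x-y}$, so the exponent at $\infty$ is $s_{n+3}$. Thus
(\ref{g0}) is a Cauchy kernel, and Proposition 1 applies. $\Box$

\section{Genus one case}

Take the $n+1$ marked points $u_1,\dots,u_n,0$ on $\C/(\Z+\tau\Z)$. Let $\theta$ be the odd
Jacobi theta-function. It has simple zeros at the lattice points only, and satisfies
$\theta(z+1)=-\theta(z)$ and $\theta(z+\tau)=-e^{-2\pi\I z-\pi\I\tau}\theta(z)$. Fix exponents
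with $s_1+\dots+s_{n+1}=0$ and constants $a,b$. Where $\theta(\eta)\ne0$, let
\begin{equation}\label{g1}
\lambda(z,t)=\frac{\theta'(0)\,\theta(z-t+\eta)}{\theta(\eta)\,\theta(z-t)}\,
\frac{\Phi(z)}{\Phi(t)}\,dt,
\end{equation}
$$\Phi(z)=e^{bz}\,\theta(z)^{s_{n+1}}\prod_{i=1}^n\theta(z-u_i)^{s_i},\qquad
\eta=\sum_{i=1}^ns_iu_i+a+\frac{b\tau}{2\pi\I}.$$

{\bf Proposition 3.} If no $s_i$ is a nonnegative integer, then the integrals of (\ref{g1})
define a hierarchy with $n+1$ fields $u_1,\dots,u_n,\tau$, with $n+1$ times, and with $n+1$
independent equations for each triple of times.

{\bf Proof.} Up to constant factors depending on the path, the multipliers in $z$ along $1$
and $\tau$ are $e^b$ and $\exp(b\tau+2\pi\I\sum s_iu_i-2\pi\I\eta)=e^{-2\pi\I a}$. The
multipliers in $t$ are their inverses. The singularities are as required, so (\ref{g1}) is a
Cauchy kernel. $\Box$

\medskip
{\bf Remark 1.} The term $b\tau/2\pi\I$ has a counterpart in \cite{os2} but is absent from
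\cite{od}. It cannot be omitted when $b\ne0$ and $n\ge2$. Without it, analytic continuation
gives $P(z+\tau)=\kappa P(z)+c$, with $\kappa={\rm const}\cdot e^{b\tau}$ and $c$ independent of
$z$. Differentiating in $\tau$, we find for $W=\{P,Q\}_{\partial/\partial\tau}$ that
$$W(z+\tau)-\kappa^2W(z)=b\kappa^2\big((Q+c_2)\,dP-(P+c_1)\,dQ\big)$$
with $c_1,c_2$ independent of $z$. If $dP,dQ$ are linearly independent, the right side is
nonzero, so $W\notin H^0(L\otimes M)$. Every nontrivial combination of the three
$\tau$-brackets of a triple is such a $W$, since bivectors in dimension three are decomposable.
On the other hand, for fixed $\tau$ the omission only changes $a$. The forms $dP$ then fill
$H^0(M)$, which has dimension $n+1$ and no base points. By Lemma 2 the brackets of a generic
pair along the $\partial/\partial u_l$ span $n$ dimensions inside $H^0(L\otimes M)$. So a
generic triple gives at least $n+3$ equations instead of $n+1$.

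\section{Higher genus case}

Let $g>1$. Choose canonical cycles $A_\alpha,B_\alpha$ and normalized holomorphic differentials
$\omega_\alpha$. Denote by $\boldsymbol\tau$ the period matrix, by ${\bf q}$ the Abel map and by
$\theta$ the Riemann theta-function. We need the following standard facts \cite{fay,mum}. For
a nonsingular odd characteristic $\delta$, the differential
$\nu=\sum\partial_\alpha\theta[\delta](0)\,\omega_\alpha$ has a divisor of the form $2D$, where
$D=p_1+\dots+p_{g-1}$. The divisor of $\theta[\delta]({\bf q}(z)-{\bf q}(t))$ on $\E\times\E$
is the diagonal plus $D\times\E$ plus $\E\times D$. The prime form is
$E(z,t)=\theta[\delta]({\bf q}(z)-{\bf q}(t))/\sqrt{\nu(z)\nu(t)}$.

Fix exponents satisfying (\ref{exp}) and vectors ${\bf a},{\bf b}\in\C^g$. Put
$$\sigma(z)=\frac{\sqrt{\nu(z)}}{\prod_jE(z,p_j)},\qquad
\boldsymbol\eta=\sum_{i=1}^ns_i{\bf q}(u_i)+\sum_{j=1}^{g-1}{\bf q}(p_j)+{\bf a}
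+\frac{\boldsymbol\tau{\bf b}}{2\pi\I}.$$
Here $\sigma$ is a version of Fay's multi-valued $g/2$-differential without zeros and poles
\cite{fay2}. Where $\theta(\boldsymbol\eta)\ne0$, let
\begin{equation}\label{g2}
\lambda(z,t)=\frac{\theta({\bf q}(z)-{\bf q}(t)+\boldsymbol\eta)}{\theta(\boldsymbol\eta)E(z,t)}\,
\frac{\sigma(t)}{\sigma(z)}\,\prod_{i=1}^n\frac{E(z,u_i)^{s_i}}{E(t,u_i)^{s_i}}\;
e^{{\bf b}\cdot({\bf q}(z)-{\bf q}(t))}.
\end{equation}

{\bf Proposition 4.} The integrals of (\ref{g2}) define a hierarchy with $n+3g-3$ fields,
$n+2g-2$ times and $n+3g-3$ independent equations for each triple of times.

{\bf Proof.} Let $\Omega=d\log\big(\prod E(z,u_i)^{s_i}\prod E(z,p_j)\big)$. The exponents add
up to zero, so $\Omega$ is the differential of the third kind with residue divisor
$\sum s_iu_i+D$ and zero $A$-periods. By the bilinear relations its vector of $B$-periods is
$2\pi\I\big(\sum s_i{\bf q}(u_i)+\sum{\bf q}(p_j)\big)$, with ${\bf q}$ computed on the surface
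cut along the canonical cycles. Formula (\ref{g2}) reads
$$\lambda(z,t)=\frac{\theta({\bf q}(z)-{\bf q}(t)+\boldsymbol\eta)}
{\theta(\boldsymbol\eta)\,\theta[\delta]({\bf q}(z)-{\bf q}(t))}\,
\exp\Big(\int_t^z(\Omega+{\bf b}\cdot\boldsymbol\omega)\Big)\,\nu(t).$$
This is a function in $z$ and a 1-form in $t$. The zeros and poles at $D$ cancel in each
variable. The exponents at $u_i$ are $s_i$ in $z$ and $-s_i$ in $t$, and the principal part on
the diagonal is $dt/(z-t)$. The first fraction has multipliers $\pm1$ and
$\pm e^{-2\pi\I\eta_\alpha}$ in $z$ along $A_\alpha$ and $B_\alpha$. By the choice of
$\boldsymbol\eta$, the multipliers of $\lambda$ in $z$ are therefore $\pm e^{b_\alpha}$ and
$\pm e^{-2\pi\I a_\alpha}$, and those in $t$ are their inverses. They do not depend on $v$, so
(\ref{g2}) is a Cauchy kernel. $\Box$

\medskip
{\bf Remark 2.} The integrand in \cite[Proposition 3]{od} is (\ref{g2}) without the factor
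$\sigma(t)/\sigma(z)$, with $\sum s_i=1$ and $\boldsymbol\eta=\sum s_i{\bf q}(u_i)+{\bf a}$. The
cycles are taken on the universal covering of $\E$. When $t$ goes around $B_\alpha$, the prime
form $E(t,x)$ is multiplied by
$\pm\exp(-\pi\I\tau_{\alpha\alpha}-2\pi\I(q_\alpha(t)-q_\alpha(x)))$. That integrand is
therefore multiplied by $Ce^{2\pi\I q_\alpha(t)}$, where $C\ne0$ does not depend on $z$, $t$ or
the $u_i$. Small circles around the translates of $z$ now give nonzero multiples of all the
functions $e^{2\pi\I kq_\alpha(z)}$, $k\in\Z$. So the space of potentials is
infinite-dimensional. These potentials do not involve the $u_i$, so three of them give at most
$9g-9$ equations, however large $n$ is. Thus both counts fail for the printed formula. The
multiplier in $z$ is not constant either, so $dP_\gamma$ is in general not a section of a line
bundle, as the argument in \cite{od} requires.

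\medskip
{\bf Remark 3.} The remarks in \cite{od} also announce, without proof, hierarchies given by
multiple integrals and by confluent integrands, and ask about integrability by hydrodynamic
reductions. We have not treated these questions. It would be natural to approach them through
(\ref{key}).

\begin{thebibliography}{99}

\bibitem{od} A. Odesskii, A simple construction of integrable Whitham type hierarchies,
arXiv:1306.6366.

\bibitem{kr} I.M. Krichever, The $\tau$-function of the universal Whitham hierarchy, matrix
models and topological field theories, Comm. Pure Appl. Math. 47 (1994), 437--475.

\bibitem{od0} A. Odesskii, A family of (2+1)-dimensional hydrodynamic type systems possessing
pseudopotential, arXiv:0704.3577.

\bibitem{os1} A. Odesskii, V. Sokolov, Integrable pseudopotentials related to generalized
hypergeometric functions, Selecta Math. (N.S.) 16 (2010), 145--172.

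\bibitem{os2} A. Odesskii, V. Sokolov, Integrable pseudopotentials related to elliptic curves,
arXiv:0810.3879.

\bibitem{od2} A. Odesskii, Deformations of complex structures on Riemann surfaces and
integrable structures of Whitham type hierarchies, arXiv:1505.07779.

\bibitem{od3} A. Odesskii, Integrable structures of dispersionless systems and differential
geometry, Teoret. Mat. Fiz. 191 (2017), 254--274; arXiv:1609.08969.

\bibitem{hub} J.H. Hubbard, The monodromy of projective structures, in: Riemann surfaces and
related topics, Ann. of Math. Studies 97, Princeton, 1981.

\bibitem{vee} W.A. Veech, Flat surfaces, Amer. J. Math. 115 (1993), 589--689.

\bibitem{ak} K. Aomoto, M. Kita, Theory of hypergeometric functions, Springer, 2011.

\bibitem{mw} T. Mano, H. Watanabe, Twisted cohomology and homology groups associated to the
Riemann--Wirtinger integral, Proc. Amer. Math. Soc. 140 (2012).

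\bibitem{prr} A. Pokraka, L. Ren, C. Rodriguez, A double copy from twisted (co)homology at
genus $g$, arXiv:2509.01598.

\bibitem{acg} E. Arbarello, M. Cornalba, P. Griffiths, Geometry of algebraic curves, Vol. II,
Springer, 2011.

\bibitem{fay} J. Fay, Theta functions on Riemann surfaces, Lecture Notes in Math. 352,
Springer, 1973.

\bibitem{mum} D. Mumford, Tata lectures on theta II, Birkh\"auser, 1984.

\bibitem{fay2} J. Fay, Kernel functions, analytic torsion, and moduli spaces, Mem. Amer. Math.
Soc. 96 (1992), no. 464.

\end{thebibliography}

\end{document}
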